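\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1 \rangle}

\begin{document}

\title[A short proof of LWP for the periodic quadratic NLS]
{A short proof of local well-posedness for the periodic Schr\"odinger equation with nonlinearity $\cj{u}^2$ in negative Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


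\begin{abstract}
We give a short proof of R.~Liu's theorem that the Schr\"odinger equation with nonlinearity $\cj{u}^2$ is locally well-posed in $H^s(\T)$ and $H^s(\T^2)$ for $s>-\frac23$. The bilinear estimate is deduced from one pointwise inequality between Fourier weights, with no dyadic decomposition and no case analysis. The argument covers the whole range of $s$ and both dimensions at once. Apart from basic analysis, it uses only the classical bound for the number of lattice points on a circle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quadratic nonlinear Schr\"odinger equations}

This note concerns the quadratic nonlinear Schr\"odinger equation (NLS)
\begin{equation}
\begin{cases}
i\partial_t u+\Delta u=\cj{u}^2\\
u|_{t=0}=u_0
\end{cases}
\quad (x,t)\in\T^d\times\R,
\label{qNLS}
\end{equation}
where $\T=\R/2\pi\Z$ and $d\in\{1,2\}$.

We begin with earlier work on $\R^d$. Kenig-Ponce-Vega \cite{KPV} for $d=1$, and Colliander-Delort-Kenig-Staffilani \cite{CDKS} for $d=2$, solved the equation in $H^s$ for $s>-\frac34$. They used the estimate
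\begin{equation}
\|\cj u\,\cj v\|_{X^{s,b-1}}\les\|u\|_{X^{s,b}}\|v\|_{X^{s,b}},
\label{usual}
\end{equation}
with $b$ slightly above $\frac12$, in the spaces of Bourgain \cite{Bo}. Bejenaru-Tao \cite{BT}, working with the nonlinearity $u^2$ on $\R$, showed that a modified norm can reach regularities at which such an estimate is false. Bejenaru-De Silva \cite{BD} extended their method to $\R^2$, and Kishimoto \cite{K08,K09} extended it to $\cj u^2$. Normal form methods for related quadratic equations on $\R$ can be found in \cite{OS,CD}.

On the torus, \eqref{usual} holds for $s>-\frac12$ and fails for $s<-\frac12$. This is due to Kenig-Ponce-Vega \cite{KPV} for $d=1$ and to Gr\"unrock \cite{Gr} for $d=2$. Kishimoto \cite{K19} proved ill-posedness for $s<-1$ on $\T$ and for $s\le-1$ on $\T^2$. Liu \cite{Liu} then passed below $-\frac12$ with a modified norm and obtained the following result.

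\begin{theorem}[{\cite[Theorem 1.1]{Liu}}]
\label{THM}
Let $d\in\{1,2\}$ and $s>-\frac23$. For every $R>0$ there is $T=T(R)>0$ such that, whenever $\|u_0\|_{H^s(\T^d)}\le R$, the problem \eqref{qNLS} has a solution
\[
u\in Z_T\subset C([-T,T];H^s(\T^d)).
\]
It is the only solution in $Z_T$, and the map $u_0\mapsto u$ is Lipschitz from this ball of $H^s(\T^d)$ to $Z_T$.
\end{theorem}

The space $Z_T$ is defined in Subsection \ref{SUB:Z}. The uniqueness statement contains that of \cite{Liu}; see Remark \ref{RMK:same}.

Our purpose is to give a simpler proof of Theorem \ref{THM}. The only earlier proof that we know is the original one. It treats $-\frac23<s\le-\frac12$ by a dyadic decomposition followed by an analysis of fourteen frequency-modulation regions, and it relies on \cite{KPV,Gr} for $s>-\frac12$. We use no result from these three papers.

\subsection{Modified function spaces}
\label{SUB:idea}

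The norm in \cite{Liu} is given by one formula near the paraboloid $\tau=-|n|^2$ and by another away from it. Each of the three functions in a bilinear estimate must then be split accordingly. Our starting point is that the two $L^2$-weights are pieces of the single weight $\rho^s\mu^b$, where
\begin{equation}
\mu(n,\tau)=\jb{\tau+|n|^2},\qquad
\rho(n,\tau)=\big(\mu(n,\tau)+|n|^2\big)^{\frac12},\qquad
\jb{\,\cdot\,}=(1+|\cdot|^2)^{\frac12}.
\label{weights}
\end{equation}
The proof then has three steps.

\smallskip\noindent
(i) For the nonlinearity $\cj u^2$, the sum of the three modulations $\mu$ controls $\rho^2$ at each of the interacting frequencies. This gives a symmetric pointwise bound \eqref{key} for the multiplier, valid everywhere.

\smallskip\noindent
(ii) That bound puts a weighted Fourier transform of $\cj u\,\cj v$ in both $\ell^2_nL^2_\tau$ and $\ell^\infty_nL^1_\tau$. The $\ell^2_nL^1_\tau$-estimate needed for continuity in time then follows from H\"older's inequality.

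\smallskip\noindent
(iii) The bilinear estimate has a small derivative to spare on both factors. Its constant is therefore small at high frequencies, while low frequencies contribute little over a short time. This handles large data without carrying time cutoffs through the bilinear estimate.

\begin{remark}
Several ingredients come from earlier work. The solution space is that of Liu, who adapted it from Kishimoto \cite{K09} within the framework of \cite{BT}. A weight equivalent to $\rho$ occurs in the auxiliary norm of \cite{BD}, and the related weight $\jb{\tau}^{s/2}\mu^b$ is used for problems on the half-line; see for example \cite{LY}. Lemma \ref{LEM:L4} and its counting proof are a form of Bourgain's $L^4$-estimate \cite{Bo}. Trading the largest modulation for derivatives is the mechanism of \cite{KPV,Gr}. Lemma \ref{LEM:lin} is a linear estimate of a standard type (compare \cite[Section 2]{K13}), and frequency splitting is a familiar way to obtain a small constant (see for example \cite{BIT}). What we add is the reduction in (i) and (ii), and the observation that it leaves room for (iii).
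\end{remark}

\section{Notations and function spaces}

\subsection{Notations}

Fix $d\in\{1,2\}$ and $s>-\frac23$. Choose any $a,b$ with
\begin{equation}
\max\big(-s,\tfrac12\big)\le a<b\le\tfrac23,
\qquad\text{and put}\qquad
\beta=\frac{a+b}{2},\quad \eps=\frac{b-a}{5}.
\label{param}
\end{equation}
Thus $s+a\ge0$, $\frac12<\beta<b$, and $a+\frac52\eps=\beta$. The main case is $a=-s$, $b=\frac23$. Constants, including those implicit in $\les$ and $\sim$, may depend on $s,a,b$.

Points of $\Z^d\times\R$ are written $\zeta=(n,\tau)$, and $d\zeta$ is the product of counting measure and Lebesgue measure. We abbreviate $\ell^p_nL^q_\tau$ to $\ell^pL^q$, and we write $\|\cdot\|_2$ for the $\ell^2L^2$-norm. The Fourier transform is normalized by
\[
u(x,t)=\int\ft u(\zeta)e^{i(n\cdot x+\tau t)}\,d\zeta .
\]
For $\phi=\sum_n\ft\phi(n)e^{in\cdot x}$, we set $\|\phi\|_{H^s}=\|\jb{n}^s\ft\phi\|_{\ell^2}$. The projection onto $\{|n|\le N\}$ is denoted by $P_N$.

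Let $L=i\partial_t+\Delta$. The symbol of $L+i$ is $i-\tau-|n|^2$, whose modulus is $\mu$. Hence $(L+i)^{-1}$ is a well-defined Fourier multiplier on tempered distributions.

\subsection{Fourier restriction norm method}

Bourgain's norm is $\|u\|_{X^{s,b}}=\|\jb{n}^s\mu^b\ft u\|_2$. The next lemma states on the Fourier side that the product of two functions in $X^{\eps,\beta}$ is square integrable. Put
\[
m(\zeta)=\jb{n}^{-\eps}\mu(\zeta)^{-\beta}.
\]

\begin{lemma}
\label{LEM:L4}
For $f,g\in\ell^2L^2$, we have $\|(mf)*(mg)\|_2\les\|f\|_2\|g\|_2$.
\end{lemma}

\begin{proof}
We use the classical bound
\begin{equation}
\#\{p\in\Z^d:|p|^2=k\}\les(1+k)^\eps,\qquad k=0,1,2,\dots,
\label{circle}
\end{equation}
which is trivial for $d=1$ and is \cite[Theorem 338]{HW} for $d=2$.

By the Cauchy-Schwarz inequality, $|(mf)*(mg)|^2\le(m^2*m^2)\,(|f|^2*|g|^2)$. So it is enough to show that $m^2*m^2$ is bounded. Since $2\beta>1$ and $\max(\jb{\sigma},\jb{A-\sigma})\ge\frac12\jb{A}$, we have $\int\jb{\sigma}^{-2\beta}\jb{A-\sigma}^{-2\beta}d\sigma\les\jb{A}^{-2\beta}$. Therefore
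\[
(m^2*m^2)(n,\tau)\les\sum_{n_1+n_2=n}\big(1+|n_1|^2+|n_2|^2\big)^{-\eps}\jb{\tau+|n_1|^2+|n_2|^2}^{-2\beta}.
\]
A pair in this sum with $|n_1|^2+|n_2|^2=k$ is determined by $n_1-n_2$, and $|n_1-n_2|^2=2k-|n|^2$. By \eqref{circle} there are $O((1+k)^\eps)$ such pairs. The sum is thus $\les\sum_{k\ge0}\jb{\tau+k}^{-2\beta}\les1$.
\end{proof}

\subsection{Modified function spaces}
\label{SUB:Z}

Let $Z$ be the Banach space of tempered distributions on $\T^d\times\R$ whose Fourier transform is a function satisfying
\begin{equation}
\|u\|_Z:=\big\|\jb{n}^{s+a}\rho^{-a}\mu^b\,\ft u\big\|_2+\big\|\jb{n}^s\,\ft u\big\|_{\ell^2L^1}<\infty .
\label{Z}
\end{equation}
The second term and dominated convergence give $Z\subset C(\R;H^s)$. Using also $\rho\ge\jb{n}$, $b>\frac12$, and the Cauchy-Schwarz inequality in $\tau$, we get
\begin{equation}
\sup_{t\in\R}\|u(t)\|_{H^s}\le\|u\|_Z\les\|u\|_{X^{s,b}}\le\|u\|_{X^{s,1}}.
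\label{embed}
\end{equation}
For $T>0$, let $Z_T$ consist of the restrictions of elements of $Z$ to $[-T,T]$, with
\[
\|u\|_{Z_T}=\inf\big\{\|v\|_Z: v|_{[-T,T]}=u\big\}.
\]
This is the quotient of $Z$ by a closed subspace, so it is a Banach space. By \eqref{embed} it embeds continuously in $C([-T,T];H^s)$.

\begin{remark}
\label{RMK:same}
For $-\frac23<s\le-\frac12$, the norm used in \cite{Liu} is
\[
\big\|\mathbf 1_{\Omega}\jb{n}^s\mu^{\frac23}\ft u\big\|_2
+\big\|\mathbf 1_{\Omega^c}\,\mu^{\frac s2+\frac23}\ft u\big\|_2
+\big\|\mathbf 1_{\Omega^c}\jb{n}^s\ft u\big\|_{\ell^2L^1},
\]
where $\Omega=\{|\tau+|n|^2|<2^{-10}|n|^2\}$. We have $\rho\sim\jb{n}$ on $\Omega$ and $\rho\sim\mu^{1/2}$ on $\Omega^c$. Moreover, the first term controls $\|\mathbf 1_\Omega\jb{n}^s\ft u\|_{\ell^2L^1}$. This norm is therefore equivalent to \eqref{Z} with $a=-s$ and $b=\frac23$.

For $s>-\frac12$, we may take $a=\frac12$ and $b$ as close to $\frac12$ as we wish. By \eqref{embed}, uniqueness in $Z_T$ then gives uniqueness in each of the time-restricted spaces $X^{s,b}$, $b>\frac12$, used in \cite{KPV,Gr}.

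Finally, all the spaces allowed by \eqref{param} contain the one with $a=\max(-s,\frac12)$ and $b=\frac23$. So the solutions given by different choices of $a,b$ agree on their common time interval.
\end{remark}

\section{Bilinear estimate}

For $u,v\in Z$, we define the product $\cj u\,\cj v$ by
\begin{equation}
\ft{\cj u\,\cj v}(\zeta)=\cj{(\ft u*\ft v)(-\zeta)}.
\label{prod}
\end{equation}
Lemma \ref{LEM:K} below shows that the convolution converges absolutely almost everywhere and defines a tempered distribution. The main estimate is as follows.

\begin{proposition}
\label{PROP}
For $u,v\in Z$, we have
\[
\big\|(L+i)^{-1}(\cj u\,\cj v)\big\|_Z\les\|\jb{\nabla}^{-\eps}u\|_Z\,\|\jb{\nabla}^{-\eps}v\|_Z .
\]
\end{proposition}

Both parts of the norm on the left will be controlled through one function.

\begin{lemma}
\label{LEM:K}
For $u,v\in Z$, the function $K(\zeta)=\jb{n}^{s+a}\mu(\zeta)^{-\beta}\,(|\ft u|*|\ft v|)(-\zeta)$ satisfies
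\[
\|K\|_2+\|K\|_{\ell^\infty L^1}\les\|\jb{\nabla}^{-\eps}u\|_Z\,\|\jb{\nabla}^{-\eps}v\|_Z .
\]
\end{lemma}

\begin{proof}
Put
\[
f=\jb{n}^{s+a-\eps}\rho^{-a}\mu^\beta|\ft u|,\qquad
g=\jb{n}^{s+a-\eps}\rho^{-a}\mu^\beta|\ft v|.
\]
As $\beta<b$, it suffices to bound both norms of $K$ by a multiple of $\|f\|_2\|g\|_2$.

Let $\zeta_0+\zeta_1+\zeta_2=0$, and write $\mu_j,\rho_j,m_j$ for the values of the weights at $\zeta_j=(n_j,\tau_j)$. Since $s+a\ge0$ and $\jb{n_0}\les\jb{n_1}\jb{n_2}$, we have
\begin{equation}
K(\zeta_0)\les\int\frac{(\rho_1\rho_2)^a\jb{n_1}^\eps\jb{n_2}^\eps}{(\mu_0\mu_1\mu_2)^\beta}\,f(\zeta_1)g(\zeta_2)\,d\zeta_1 .
\label{K1}
\end{equation}
The $\tau_j$ add up to zero, so
\[
\sum_{j=0}^2|n_j|^2=\sum_{j=0}^2\big(\tau_j+|n_j|^2\big)\le\mu_0+\mu_1+\mu_2 .
\]
It follows that $\jb{n_j}^2\le\rho_j^2\le2(\mu_0+\mu_1+\mu_2)$ for each $j$. Recalling that $a+\frac52\eps=\beta$ and $\mu_j^\beta m_j\le1$, we obtain
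\begin{equation}
\begin{split}
\frac{(\rho_1\rho_2)^a\jb{n_1}^\eps\jb{n_2}^\eps}{(\mu_0\mu_1\mu_2)^\beta}
&=(\rho_1\rho_2)^a\jb{n_0}^\eps\jb{n_1}^{2\eps}\jb{n_2}^{2\eps}\,m_0m_1m_2\\
&\les(\mu_0+\mu_1+\mu_2)^\beta\,m_0m_1m_2\\
&\le m_1m_2+m_0m_1+m_0m_2 .
\end{split}
\label{key}
\end{equation}
Thus $K\les K_1+K_2+K_3$, where
\[
K_1(\zeta)=\big((mf)*(mg)\big)(-\zeta),\qquad
K_2(\zeta)=m(\zeta)\,\big((mf)*g\big)(-\zeta),
\]
and $K_3$ is $K_2$ with $f$ and $g$ exchanged. By symmetry we need only consider $K_1$ and $K_2$.

The $\ell^2L^2$-bound for $K_1$ is Lemma \ref{LEM:L4}. The bound for $K_2$ is its dual: for $h\ge0$,
\[
\int hK_2\,d\zeta=\int g(\zeta)\,\big((mh)*(mf)\big)(-\zeta)\,d\zeta\les\|g\|_2\|h\|_2\|f\|_2 .
\]

For the other norm, note that $m\in\ell^\infty L^2$ because $\beta>\frac12$. In particular $\|mf\|_{\ell^2L^1}\les\|f\|_2$, and likewise for $g$. The inequalities of Young and Cauchy-Schwarz now give
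\begin{align*}
\|K_1\|_{\ell^\infty L^1}&\le\|mf\|_{\ell^2L^1}\|mg\|_{\ell^2L^1}\les\|f\|_2\|g\|_2,\\
\|K_2\|_{\ell^\infty L^1}&\les\|(mf)*g\|_{\ell^\infty L^2}\le\|mf\|_{\ell^2L^1}\|g\|_2\les\|f\|_2\|g\|_2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP}]
By \eqref{Z} and \eqref{prod},
\[
\big\|(L+i)^{-1}(\cj u\,\cj v)\big\|_Z\le\big\|\rho^{-a}\mu^{b+\beta-1}K\big\|_2+\big\|\jb{n}^{-a}\mu^{\beta-1}K\big\|_{\ell^2L^1}.
\]
Since $\rho\ge\mu^{1/2}$ and $b\le\frac23$, we have $\rho^{-a}\mu^{b+\beta-1}\le\mu^{\frac32b-1}\le1$. So the first term is at most $\|K\|_2$.

The weight $\jb{n}^{-a}\mu^{\beta-1}$ belongs to $\ell^6L^3$, because $6a>d$ and $3(1-\beta)>1$. Two applications of H\"older's inequality bound the second term by a multiple of
\[
\|K\|_{\ell^3L^{3/2}}\le\|K\|_2^{2/3}\,\|K\|_{\ell^\infty L^1}^{1/3}.
\]
Lemma \ref{LEM:K} completes the proof.
\end{proof}

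\section{Local well-posedness of the quadratic NLS}

We first specify the meaning of the equation. If $u,v\in Z$, then $P_Nu$ and $P_Nv$ have integrable Fourier transforms, so for them \eqref{prod} is the pointwise product. They converge to $u$ and $v$ in $Z$ as $N\to\infty$. Proposition \ref{PROP} therefore gives
\begin{equation}
\cj u\,\cj v=\lim_{N\to\infty}\cj{P_Nu}\;\cj{P_Nv}
\label{limit}
\end{equation}
in the sense of distributions. In particular, the product on an open time interval depends only on $u$ and $v$ on that interval. It is thus defined on $\T^d\times(-T,T)$ for $u,v\in Z_T$. We call $u\in Z_T$ a solution of \eqref{qNLS} if $u(0)=u_0$ and $Lu=\cj u^2$ as distributions on $\T^d\times(-T,T)$. We will see in \eqref{Duh} that this is equivalent to the Duhamel formulation.

\subsection{Relevant estimates}

The homogeneous and inhomogeneous linear estimates follow from one formula.

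\begin{lemma}
\label{LEM:lin}
Let $0<T\le1$ and $\phi\in H^s$, and let $F$ be a tempered distribution with $G:=(L+i)^{-1}F\in Z$. There is exactly one $w\in C([-T,T];H^s)$ such that $w(0)=\phi$ and $Lw=F$ on $\T^d\times(-T,T)$. Uniformly in $T$, it satisfies
\[
\|w\|_{Z_T}\les\|\phi\|_{H^s}+\|G\|_Z .
\]
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and set
\[
w(t)=G(t)+e^{it\Delta}h(t),\qquad
h(t)=\eta(t)\Big(\phi-G(0)+\int_0^te^{-it'\Delta}G(t')\,dt'\Big).
\]
Then $w(0)=\phi$, and for $|t|<1$ we have $Lw=LG+ie^{it\Delta}h'=LG+iG=F$. By Plancherel's theorem,
\[
\|e^{it\Delta}h\|_{X^{s,1}}\sim\|h\|_{H^1(\R;H^s)}\les\|\phi\|_{H^s}+\sup_{t\in\R}\|G(t)\|_{H^s},
\]
so \eqref{embed} gives the estimate. If $z$ is the difference of two solutions, then each spatial Fourier coefficient of $e^{-it\Delta}z(t)$ is constant and vanishes at $t=0$. Hence $z=0$.
\end{proof}

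For $0<T\le1$ and $u,v\in Z_T$, let $\NN(u,v)\in Z_T$ be the solution of $Lw=\cj u\,\cj v$ with $w(0)=0$. It exists by Proposition \ref{PROP} and Lemma \ref{LEM:lin}. The map $\NN$ is symmetric and bilinear over $\R$.

\begin{lemma}
\label{LEM:N}
Let $\theta=\eps/10$. For $0<T\le1$ and $u,v\in Z_T$, we have
\[
\|\NN(u,v)\|_{Z_T}\les T^\theta\|u\|_{Z_T}\|v\|_{Z_T}.
\]
\end{lemma}

\begin{proof}
Take any extensions in $Z$, still called $u$ and $v$. Let $N\ge1$, $P=P_N$, and $Q=1-P$. For $|t|<T$ we have $\cj u\,\cj v=F_1+F_2$, where
\[
F_1=\cj{Qu}\;\cj v+\cj{Pu}\;\cj{Qv},\qquad
F_2=\mathbf 1_{[-T,T]}(t)\,\cj{Pu}\;\cj{Pv}.
\]
Since $\|\jb{\nabla}^{-\eps}Qu\|_Z\le N^{-\eps}\|u\|_Z$, and likewise for $v$, Proposition \ref{PROP} gives
\[
\|(L+i)^{-1}F_1\|_Z\les N^{-\eps}\|u\|_Z\|v\|_Z .
\]
The space $H^{s+2}(\T^d)$ is an algebra because $s+2>\frac d2$. Together with \eqref{embed}, this gives
\begin{align*}
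\|(L+i)^{-1}F_2\|_Z\les\|F_2\|_{L^2(\R;H^s)}
&\les T^{\frac12}\sup_{t}\|Pu(t)\|_{H^{s+2}}\|Pv(t)\|_{H^{s+2}}\\
&\les T^{\frac12}N^4\|u\|_Z\|v\|_Z .
\end{align*}
Choose $N=T^{-1/10}$, so that $N^{-\eps}+T^{1/2}N^4\le2T^\theta$. Now apply Lemma \ref{LEM:lin} with $\phi=0$ and $F=F_1+F_2$, and take the infimum over the extensions.
\end{proof}

\subsection{Local well-posedness}

By Lemma \ref{LEM:lin}, a function $u\in Z_T$ with $T\le1$ solves \eqref{qNLS} if and only if
\begin{equation}
u=\Gamma u:=e^{it\Delta}u_0+\NN(u,u).
\label{Duh}
\end{equation}
This is the Duhamel formulation, since by Lemma \ref{LEM:N} the term $\NN(u,u)$ is the limit in $Z_T$ of
\[
\NN(P_Nu,P_Nu)=-i\int_0^te^{i(t-t')\Delta}\big(\cj{P_Nu}(t')\big)^2dt' .
\]

\begin{proof}[Proof of Theorem \ref{THM}]
We have $\Gamma u-\Gamma v=\NN(u+v,u-v)$. By Lemmas \ref{LEM:lin} and \ref{LEM:N}, there is a constant $C$ such that, for $0<T\le1$,
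\begin{align}
\|\Gamma u\|_{Z_T}&\le C\|u_0\|_{H^s}+CT^\theta\|u\|_{Z_T}^2,\label{ball}\\
\|\Gamma u-\Gamma v\|_{Z_T}&\le CT^\theta\|u+v\|_{Z_T}\|u-v\|_{Z_T}.\label{diff}
\end{align}
Choose $T=T(R)\le1$ with $8C^2RT^\theta\le1$. If $\|u_0\|_{H^s}\le R$, then $\Gamma$ maps the closed ball of radius $2CR$ in $Z_T$ into itself, with Lipschitz constant at most $\frac12$. Its fixed point is a solution. If $u$ and $v$ are the fixed points for data $u_0$ and $v_0$ of norm at most $R$, the same estimates give
\[
\|u-v\|_{Z_T}\le C\|u_0-v_0\|_{H^s}+\tfrac12\|u-v\|_{Z_T}.
\]
This proves the Lipschitz dependence.

For uniqueness, let $u,v\in Z_T$ be any two solutions with the same data. The set
\[
E=\{t\in(-T,T):u(t)=v(t)\}
\]
contains $0$ and is closed in $(-T,T)$. Let $t_0\in E$ and $0<T_0<T-|t_0|$. The equation and the $Z$-norm are invariant under time translation. So $\tilde u=u(\cdot+t_0)$ and $\tilde v=v(\cdot+t_0)$ are solutions in $Z_{T_0}$ with the same data, and \eqref{diff} yields
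\[
\|\tilde u-\tilde v\|_{Z_{T_0}}\le CT_0^\theta\,\|u+v\|_{Z_T}\,\|\tilde u-\tilde v\|_{Z_{T_0}}.
\]
For small $T_0$ this forces $u=v$ on $[t_0-T_0,t_0+T_0]$. Thus $E$ is also open, so $E=(-T,T)$. By continuity, $u=v$ on $[-T,T]$.
\end{proof}

\end{document}
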